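\documentclass[12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\aff}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Gr}{\mathrm{Gr}}

\title[A trace identity for vector fields]{A trace identity and finite generation of Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouaziz recently proved that the Lie algebra of vector fields on a smooth affine complex variety is finitely generated. We deduce this in a few lines from the Leibniz rule and the fact that the trace of a projection is its rank. The proof gives explicit generators, whose number can be bounded in terms of the dimension alone. We also give a short proof of his stronger theorem on the associated graded of the filtration by pole order along an ample boundary.
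\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Write $\Vect(U)$ for the Lie algebra of vector fields on an affine variety $U$. On the affine line we have
$$2z^n\partial=[z^2\partial,z^{n-1}\partial]-[z^3\partial,z^{n-2}\partial].$$
When $n\geq4$ every exponent on the right is smaller than $n$, so the fields $z^i\partial$ with $i\leq3$ generate $\Vect(\aff^1)$. The point of this note is that the same computation works on any smooth affine variety $U$, with $\dim U+1$ in place of the factor $2$. It proves \cite[Theorem 1.1]{Bou} in the following explicit form.

\begin{theorem}\label{main}
For every smooth affine complex variety $U$, the Lie algebra $\Vect(U)$ is finitely generated. More precisely, embed $U$ as a closed subvariety of $\aff^r$, with coordinates $x_1,\dots,x_r$, and let $\xi_j$ be the image of $\partial/\partial x_j$ under a projection $T_{\aff^r}|_U\to T_U$. Then the fields $m\xi_j$, where $m$ is a monomial of degree at most $3$ in the $x_i$, generate $\Vect(U)$.
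\end{theorem}

We also reprove the stronger, graded, result \cite[Theorem 1.2]{Bou}.

\begin{theorem}\label{graded}
Let $A$ be an ample effective divisor on a smooth projective complex variety $X$, whose support $D$ has simple normal crossings. Filter $\g=\Vect(X\setminus D)$ by the subspaces
$$F^n=H^0(X,T_X(\log D)(nA))\quad(n\geq0),\qquad F^{-1}=0.$$
Then $\Gr^F_{\geq N}\g=\bigoplus_{n\geq N}F^n/F^{n-1}$ is a finitely generated Lie algebra for every $N\geq0$.
\end{theorem}

\begin{remark}
Theorem \ref{main} lists $r\binom{r+3}{3}$ generators. A smooth affine complex variety of dimension $d$ has a closed embedding in $\aff^{2d+1}$ (see \cite{Sri}), so the number of generators needed is bounded in terms of $d$. The degree $3$ cannot be lowered in general, since $\partial,z\partial,z^2\partial$ span a proper subalgebra of $\Vect(\aff^1)$.
\end{remark}

\begin{remark}
As an example, take the Koras--Russell cubic, cut out in $\aff^4$ by $P=x_1+x_1^2x_2+x_3^2+x_4^3$. The field $\nu=(1-2x_1x_2)\partial_1+4x_2^2\partial_2$ satisfies $\nu(P)=1$, so we may take $\xi_j=\partial_j-\partial_j(P)\nu$.
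\end{remark}

\subsubsection{Comments on earlier work}
Both finite generation statements are due to Bouaziz \cite{Bou}. The affine one was known for curves by work of Mathieu; see the introductions of \cite{AR} and \cite{Bou} for the history. For special varieties much smaller generating sets than ours are known. Two fields suffice on affine space \cite{Bel}, and also, in a real algebraic setting, on compact homogeneous spaces \cite{JC}.

There are two proofs in \cite{Bou}. The main text proves Theorem \ref{graded} using Euler Lie algebras, a two-parameter family of modules over them, and an induction on the thickened components of $D$. The affine statement then follows by resolution of singularities. The appendix, credited there to ChatGPT 6, treats only the affine statement and is the simplest earlier proof we know of. It expresses the operator $\eta\mapsto\delta(f)\eta(f)\delta$ through three double commutators and polarises this identity. A fibrewise argument then shows that every $\OO(U)$-linear endomorphism of $\Vect(U)$ is a polynomial in adjoint operators.

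The bracket identity from which we start, Lemma \ref{leibniz}, is not new. Andrist and Regeta \cite[Lemma 2.1]{AR} attribute it to Kaliman and Kutzschebauch \cite[proof of Theorem 2]{KK}. They use it, together with the fields $\delta(f)\delta$ which appear below, to bound the bracket width of $\Vect(U)$, and they leave finite generation as a question. The aim of recovering multiplication by functions from brackets is also that of the appendix to \cite{Bou}. From the main text of \cite{Bou} we take the observation that the normal Euler field of a boundary component acts on the restriction of $\OO_X(A)$ by a nonzero scalar. What we add is the summed identity \eqref{trace}, the spanning statement of Lemma \ref{span}, and the degree counts which turn these into finite generation. No result of the papers just discussed is assumed in the proofs.

\subsubsection{The appendix}
In \cite[Theorem A.1]{Bou} the ground field is allowed to have any characteristic other than $2$. Our proof of Theorem \ref{main} divides by $\dim U+1$, so we append a short variant which covers all of these fields.

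\subsection{A sketch of the method}
The difference $[\delta,f\eta]-[f\delta,\eta]$ involves no derivatives of $\delta$ or $\eta$. Summing it over the pairs $(\delta,f)=(a\xi_i,x_i)$ gives exactly $(\dim U+1)a\eta$. A product $a\eta$ is thus a sum of brackets in which $a$ and $\eta$ sit on opposite sides, and Theorem \ref{main} follows by induction on degree. There are no double commutators, no polarisation and no spanning argument. The complete proof is Lemma \ref{leibniz}, Lemma \ref{trace lemma} and the paragraph \ref{proof main}.

For Theorem \ref{graded} we take $\eta$ to be a multiple of $\delta$, which shows that every multiple of $\delta(f)\delta$ is a sum of two brackets. The fields $\delta(f)\delta$ span the twisted logarithmic tangent bundle at each point of $D$, however many components pass through that point. One application of Serre vanishing then finishes the proof.

\section{Basics and notation}

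Outside the appendix we work over $\mathbf C$. Varieties are taken to be connected. This loses nothing, because the Lie algebras attached to a disjoint union are the products of those attached to its components.

\subsection{A bracket identity}

\begin{lemma}\label{leibniz}
If $\delta,\eta$ are derivations of a commutative ring $R$ and $f\in R$, then
\begin{equation}\label{KK}
[\delta,f\eta]-[f\delta,\eta]=\delta(f)\eta+\eta(f)\delta.
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule, $[\delta,f\eta]=f[\delta,\eta]+\delta(f)\eta$ and $[f\delta,\eta]=f[\delta,\eta]-\eta(f)\delta$.
\end{proof}

\subsection{Logarithmic vector fields}\label{log}
This subsection is needed only for Theorem \ref{graded}, whose notation we keep. Put $\TT=T_X(\log D)$ and $R_n=H^0(X,\OO_X(nA))$. We regard sections of $\OO_X(nA)$ as rational functions and sections of $\TT(nA)$ as rational vector fields.

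At a point $x\in D$ there are local coordinates $z_1,\dots,z_d$, vanishing at $x$, in which $A$ has the equation
$$t=z_1^{a_1}\cdots z_l^{a_l},\qquad l\geq1,\quad a_1,\dots,a_l>0.$$
Near $x$ the sheaf $\TT$ is free on the commuting fields $z_1\partial_1,\dots,z_l\partial_l$, $\partial_{l+1},\dots,\partial_d$. Each of these multiplies $t^{-n}$ by a constant, so $\TT$ preserves $\OO_X(nA)=t^{-n}\OO_X$. Hence
$$R_mF^n\subset F^{m+n},\qquad F^m(R_n)\subset R_{m+n},\qquad [F^m,F^n]\subset F^{m+n}.$$

We use Serre's theorems in the following form \cite[II.7, III.5.2, III.5.3]{Har}. If $\mathcal F$ is a coherent sheaf on $X$, then $H^0(X,\mathcal F)$ is finite dimensional, and for all sufficiently large $n$ the sheaf $\mathcal F(nA)$ is globally generated and has $H^1(X,\mathcal F(nA))=0$.

\section{Some linear algebra}

Let $U\subset\aff^r$ be a smooth closed subvariety of dimension $d$. Since $U$ is smooth, $T_U$ is a subbundle of the trivial bundle $T_{\aff^r}|_U$, and since $U$ is affine it is a direct summand. Let $\pi$ be any projection of $T_{\aff^r}|_U$ onto $T_U$, and put $\xi_i=\pi(\partial/\partial x_i)$.

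\begin{lemma}\label{trace lemma}
The $\xi_i$ generate $\Vect(U)$ as an $\OO(U)$-module, and for all $a\in\OO(U)$ and $\eta\in\Vect(U)$ we have
\begin{equation}\label{trace}
(d+1)\,a\eta=\sum_{i=1}^r\Big([a\xi_i,x_i\eta]-[ax_i\xi_i,\eta]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\pi$ to $\eta=\sum_i\eta(x_i)\,\partial/\partial x_i$ gives $\eta=\sum_i\eta(x_i)\xi_i$, which proves the first claim. The diagonal entries of the matrix of $\pi$ are the functions $\xi_i(x_i)$, and at each point $\pi$ is a projection of rank $d$, so $\sum_i\xi_i(x_i)=d$. By \eqref{KK}, the right hand side of \eqref{trace} is therefore
\[
a\sum_i\xi_i(x_i)\,\eta+a\sum_i\eta(x_i)\,\xi_i=(d+1)\,a\eta.\qedhere
\]
\end{proof}

\section{A computation on the boundary}

We return to the setting of \ref{log}.

\begin{lemma}\label{span}
Let $p\geq1$ be such that $\OO_X(pA)$ and $\TT(pA)$ are globally generated. Then the sections $\delta(f)\delta\in F^{3p}$, with $\delta\in F^p$ and $f\in R_p$, span the fibre of $\TT(3pA)$ at every point $x\in D$.
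\end{lemma}

\begin{proof}
Take coordinates at $x$ as in \ref{log} and trivialise each $\OO_X(nA)$ by $t^{-n}$. This identifies the fibres at $x$ of all the $\TT(nA)$ with a single vector space $V$. Choose $f\in R_p$ of the form $f=ut^{-p}$ with $u(x)\neq0$. The $\OO_X$-linear map $\TT(pA)\to\OO_X(2pA)$ sending $\delta$ to $\delta(f)$ induces a linear form $\alpha$ on $V$. We have
$$(t^{-p}z_1\partial_1)(f)=\big(z_1\partial_1(u)-pa_1u\big)\,t^{-2p},$$
and the coefficient on the right takes the value $-pa_1u(x)\neq0$ at $x$. So $\alpha\neq0$.

If $\delta\in F^p$ has value $v\in V$, then $\delta(f)\delta$ has value $\alpha(v)v$. Every $v$ occurs, by global generation, and the vectors outside the hyperplane $\ker\alpha$ span $V$.
\end{proof}

\section{Proving the main theorems}

\subsection{Proof of Theorem \ref{main}}\label{proof main}
By Lemma \ref{trace lemma}, $\Vect(U)$ is spanned over $\mathbf C$ by the fields $m\xi_j$ with $m$ a monomial. If $m$ has degree $n\geq4$, write $m=ab$ with $a,b$ monomials of degrees $2$ and $n-2$. Taking $\eta=b\xi_j$ in \eqref{trace} gives
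$$(d+1)\,m\xi_j=\sum_{i=1}^r\Big([a\xi_i,x_ib\xi_j]-[ax_i\xi_i,b\xi_j]\Big).$$
The monomials on the right have degrees $2$, $n-1$, $3$ and $n-2$, all smaller than $n$. By induction on $n$, the fields $m\xi_j$ with $\deg m\leq3$ generate. \qed

\subsection{Proof of Theorem \ref{graded}}
Fix $p\geq\max(N,1)$ as in Lemma \ref{span}. As $F^{3p}$ is finite dimensional, finitely many sections
$$\theta_j=\delta_j(f_j)\delta_j\qquad(\delta_j\in F^p,\ f_j\in R_p,\ 1\leq j\leq s)$$
span the fibres of $\TT(3pA)$ at all points of $D$. The inclusion of $\TT((3p-1)A)$ in $\TT(3pA)$ is an isomorphism away from $D$. Together with the $\theta_j$ it therefore defines a surjection of vector bundles
$$\TT((3p-1)A)\oplus\OO_X^{\oplus s}\longrightarrow\TT(3pA).$$
Twist by $(n-3p)A$ and apply Serre vanishing to the kernel. We obtain $n_0>3p$ such that
$$F^n=F^{n-1}+\sum_jR_{n-3p}\,\theta_j\qquad(n\geq n_0).$$
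For $h\in R_{n-3p}$, identity \eqref{KK} gives
$$2h\theta_j=[\delta_j,f_jh\delta_j]-[f_j\delta_j,h\delta_j]\ \in\ [F^p,F^{n-p}]+[F^{2p},F^{n-2p}].$$
Writing $\Gr_n=F^n/F^{n-1}$, we conclude that
$$\Gr_n=[\Gr_p,\Gr_{n-p}]+[\Gr_{2p},\Gr_{n-2p}]\qquad(n\geq n_0).$$
All four degrees on the right are at least $N$ and smaller than $n$. By induction, the finite dimensional space $\bigoplus_{N\leq n<n_0}\Gr_n$ generates $\Gr^F_{\geq N}\g$. \qed

\appendix

\section{Other ground fields}

Here we recover \cite[Theorem A.1]{Bou}. Nothing above depends on this appendix.

\begin{theorem}
If $k$ is a field in which $2\neq0$ and $R$ is a smooth $k$-algebra of finite type, then the Lie algebra $\g=\mathrm{Der}_k(R)$ is finitely generated.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_r$ generate $R$. The surjection $R^r\to\Omega_{R/k}$ defined by the $dx_i$ splits, because $\Omega_{R/k}$ is projective. Dualising, we again get $\xi_1,\dots,\xi_r\in\g$ with $\delta=\sum_i\delta(x_i)\xi_i$ for all $\delta\in\g$.

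Let $M\subset\g$ be the $R$-submodule generated by all the $\delta(f)\delta$. If $M\neq\g$, Nakayama's lemma gives a maximal ideal $\mathfrak m$ and an element $\delta$ which is nonzero in the $R/\mathfrak m$-vector space $\g/(M+\mathfrak m\g)$. Since $\delta(x_i)\delta\in M$, each $\delta(x_i)$ lies in $\mathfrak m$. But then $\delta=\sum_i\delta(x_i)\xi_i\in\mathfrak m\g$, a contradiction. So finitely many elements $\theta_j=\delta_j(f_j)\delta_j$ generate $\g$ as an $R$-module.

Let $G^n$ be the $k$-span of the $m\theta_j$, with $m$ a monomial of degree at most $n$. These finite dimensional spaces exhaust $\g$, so some $G^c$ contains all the $\delta_j$ and $f_j\delta_j$. A monomial of degree $n\geq2c+2$ is a product $ab$ of two monomials of degree at most $n-c-1$, and \eqref{KK} gives
$$2ab\,\theta_j=[a\delta_j,bf_j\delta_j]-[af_j\delta_j,b\delta_j]\ \in\ [G^{n-1},G^{n-1}].$$
By induction, $G^{2c+1}$ generates $\g$.
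\end{proof}

\end{document}
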